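\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\title{Combinatorially Voronoi parallelohedra are affinely Voronoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
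\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Dutour Sikiri\'c, Garber and Magazinov showed by a computer check that a five-dimensional parallelohedron with the combinatorics of a lattice Voronoi tiling is an affine image of a Dirichlet--Voronoi cell. We prove this in every dimension, without computation. Hence the Voronoi conjecture is equivalent to its combinatorial version.

The main step is to show that the Venkov complex of every Voronoi parallelohedron has trivial first real cohomology. This answers a question of the same authors, and shows that their sufficient condition for being affinely Voronoi is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

A {\it parallelohedron} is a convex $d$-polytope whose translates can fill $\RR^d$ without overlaps. By theorems of Minkowski~\cite{Min}, Venkov~\cite{Ven} and McMullen~\cite{McM}, such a polytope $P$ has a center of symmetry, which we place at the origin, and belongs to a unique face-to-face tiling $\cT(P)$ by its translates. The centers of the tiles form a lattice $\Lambda(P)$.

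The basic examples are the Dirichlet--Voronoi cells of Euclidean lattices. They are called {\it Voronoi parallelohedra}, and their affine images are called {\it affinely Voronoi}. Voronoi~\cite{Vor} predicted that there are no other examples.

\begin{conjecture}
All parallelohedra are affinely Voronoi.
\end{conjecture}

The conjecture is known for $d\le 4$ (Delaunay~\cite{Del}) and for $d=5$ (Garber~\cite{Gar5}). In arbitrary dimension it is known for zonotopes~\cite{Erd} and under various restrictions on the face structure~\cite{Vor,Zhi,Ord,GGM}.

\begin{definition}\label{def:cv}
A parallelohedron $P$ is {\it combinatorially Voronoi} if the face poset of $\cT(P)$ is isomorphic to that of $\cT(P')$ for some Voronoi parallelohedron $P'$.
\end{definition}

\begin{remark}
In~\cite{DGM} the isomorphism is also required to induce a linear isomorphism of the lattices. Lemma~\ref{lem:lattice} shows that this requirement costs nothing.
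\end{remark}

The conjecture thus consists of two claims. The first is that no new combinatorial types of tilings exist. The second is that the types of Voronoi tilings have no realizations other than the affinely Voronoi ones.

To study the second claim, Dutour Sikiri\'c, Garber and Magazinov~\cite{DGM} attached to $P$ a finite simplicial complex, the {\it Venkov complex} $Ven(P)$. Building on~\cite{GGM,Ord}, they proved that $P$ is affinely Voronoi if $H^1(Ven(P),\RR)=0$. They checked this condition by computer for the $110\,244$ types of five-dimensional Voronoi parallelohedra found in~\cite{DGSW}, and asked whether it holds for all Voronoi parallelohedra. Their reduction became an ingredient of the proof in dimension five. Garber verified the condition for $d=4$ in~\cite{Gar4}, and for small perturbations of the lattices $D_d^*$, $E_6^*$, $E_7^*$, $E_8$ in~\cite{GarD}.

Our main result settles the second claim in all dimensions.

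\begin{theorem}\label{thm:main}
For a parallelohedron $P$ of dimension $d\ge 4$ the following are equivalent.
\begin{enumerate}
\item $P$ is affinely Voronoi.
\item $P$ is combinatorially Voronoi.
\item $H^1(Ven(P),\RR)=0$.
\end{enumerate}
\end{theorem}

In particular, whether $P$ is affinely Voronoi depends only on the combinatorics of $\cT(P)$, and can be decided by computing the ranks of two integer matrices. We do not prove the first claim, so the Voronoi conjecture itself is not settled here.

Theorem~\ref{thm:main} is deduced from a rigidity property of lattices. Call $t\in\Lambda$ a {\it facet vector} if the Voronoi cells of $0$ and $t$ share a facet.

\begin{theorem}\label{thm:rigid}
Let $\cF$ be the set of facet vectors of a lattice $\Lambda\subset\RR^d$, and let $u:\cF\to\RR^d$ satisfy $u_{-t}=-u_t$. Suppose that
\[
u_{q-p}+u_{r-q}+u_{p-r}\in\lin(q-p,\,r-p)
\]
for every triangular $2$-cell $\{p,q,r\}$ of the Delaunay complex of $\Lambda$. Then there is a linear map $B$ such that $u_t-Bt\in\RR t$ for all $t\in\cF$.
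\end{theorem}

In other words, the directions of the facet vectors are infinitesimally projectively rigid, subject only to the condition that Delaunay triangles stay planar. This parallels the unique representability of regular matroids~\cite{BL}, which underlies the case of zonotopes (see~\cite{Val}). The reduction to induced cycles used below is familiar from that setting.

The material is arranged as follows.

Section~\ref{sec:prelim} recalls the facts we need about Delaunay cells and the Venkov complex.

Section~\ref{sec:scalings} restates Theorem~\ref{thm:rigid} as the existence of a {\it scaling} of $\cF$.

In Section~\ref{sec:cell} a scaling is constructed on a single Delaunay cell, by induction on the sum of the squared sides of a triple of vertices.

In Section~\ref{sec:global} we pass from cells to the whole lattice by enlarging empty spheres.

Section~\ref{sec:proof} derives Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists the questions that remain.

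\section{Delaunay cells and the Venkov complex}\label{sec:prelim}

Let $\Lambda\subset\RR^d$ be a lattice and $\cF$ its set of facet vectors. We use Voronoi's criterion in the following form.

\begin{proposition}[See~\cite{Vor,CS}]\label{prop:crit}
A non-zero vector of $\Lambda$ belongs to $\cF$ if and only if it is not a sum $\mu+\mu'$ of non-zero lattice vectors with $\ip{\mu}{\mu'}\ge0$.
\end{proposition}

In particular,
\begin{equation}\label{eq:strict}
\ip{\mu}{t}<|\mu|^2\qquad\text{for } t\in\cF,\ \mu\in\Lambda\setminus\{0,t\}.
\end{equation}

For $x\in\RR^d$ put $\pi_x(y)=|y-x|^2-\dist(x,\Lambda)^2$. This function is non-negative on $\Lambda$ and satisfies
\begin{equation}\label{eq:pow}
\pi_x(y+\mu+\mu')+\pi_x(y)=\pi_x(y+\mu)+\pi_x(y+\mu')+2\ip{\mu}{\mu'}.
\end{equation}
The sets $D(x)=\{w\in\Lambda:\pi_x(w)=0\}$ are the {\it Delaunay cells}. Their convex hulls form the Delaunay complex, a face-to-face decomposition of $\RR^d$ in which $p$ and $q$ span an edge exactly when $q-p\in\cF$. Its $2$-cells are triangles and rectangles. Its $3$-cells are tetrahedra, octahedra, quadrangular pyramids, triangular prisms and parallelepipeds~\cite{Del}.

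The $\Lambda$-periodic real cochains of the Delaunay complex compute the cohomology of the torus $\RR^d/\Lambda$. We need three standard facts about them.
\begin{itemize}
\item Every class in $H^2$ is given by integration of a constant $2$-form.
\item The inversion $x\mapsto-x$ acts trivially on $H^2$.
\item A periodic $1$-cochain is the same as an odd function on $\cF$, so the inversion changes its sign.
\end{itemize}

For an arbitrary parallelohedron $P$, the {\it dual $k$-cell} of a face of codimension $k$ of $\cT(P)$ is the set of centers of the tiles containing it. Dual $3$-cells belong to the same five types. If $P$ is Voronoi, the dual cells are the Delaunay cells. The {\it class} of an edge $\{p,q\}$ is the pair $\pm(q-p)$.

\begin{definition}[\cite{DGM}]
Let $d\ge4$. The {\it Venkov complex} $Ven(P)$ is the union of the following complexes over all dual $3$-cells $D$.
\begin{enumerate}
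\item If $D$ is a tetrahedron, an octahedron or a pyramid, its edges fall into six classes. Call two classes opposite if no triangular face of $D$ contains edges of both. This gives three opposite pairs, and $D$ contributes the boundary of the octahedron with these opposite vertices.
\item If $D$ is a prism, it contributes the $2$-simplex formed by the classes of the edges of its base.
\end{enumerate}
\end{definition}

Thus the three classes of a triangular dual $2$-cell span a face of $Ven(P)$, and every edge of $Ven(P)$ lies in a face of this kind.

\begin{theorem}[\cite{DGM}]\label{thm:dgm}
If $d\ge4$ and $H^1(Ven(P),\RR)=0$, then $P$ is affinely Voronoi.
\end{theorem}

\section{Scalings}\label{sec:scalings}

In Sections~\ref{sec:scalings}--\ref{sec:global} we fix a map $u$ as in Theorem~\ref{thm:rigid}. We are free to subtract a linear map from it.

\begin{lemma}\label{lem:norm}
After a suitable linear map is subtracted from $u$, every closed edge path $p_0,p_1,\dots,p_n=p_0$ in a cell $D(x)$ satisfies
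\begin{equation}\label{eq:norm}
\sum_{i=1}^n\ip{u_{p_i-p_{i-1}}}{\,p_{i-1}+p_i-2x}=0 .
\end{equation}
\end{lemma}

\begin{proof}
For an oriented $2$-cell let $\sigma$ be the sum~\eqref{eq:norm} along its boundary, where $x$ is any point equidistant from its vertices. Two such points differ by a vector orthogonal to the cell, while the sum of the values of $u$ along the boundary is parallel to the cell. So $\sigma$ is a well-defined periodic $2$-cochain. It is preserved by the inversion. It is a cocycle, since one point $x$ serves for all faces of a $3$-cell.

If $u_t=Bt$ with $B$ skew-symmetric, the sum equals $2\sum\ip{Bp_i}{p_{i-1}}$. This is the integral of a constant $2$-form, and every such form occurs. After subtracting a suitable $B$ we may therefore assume that $\sigma$ is the coboundary of a periodic $1$-cochain. Then the inversion both preserves $\sigma$ and changes its sign, so $\sigma=0$. It remains to recall that the $2$-skeleton of a polytope is simply connected.
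\end{proof}

From now on we assume~\eqref{eq:norm}.

\begin{definition}
A {\it lift} of $t\in\cF$ is a vector $v_t\in u_t+\RR t$, and we then put $v_{-t}=-v_t$. Lifts $v_t$ and $v_{t'}$ are {\it compatible} if $\ip{v_t}{t'}=\ip{v_{t'}}{t}$. A {\it scaling} of a set $\cS\subseteq\cF$ is a choice of pairwise compatible lifts of its members. If a scaling exists, $\cS$ is {\it scalable}. We write $v(\cS)=\sum_{t\in\cS}v_t$.
\end{definition}

Compatibility is a linear condition. If $t=\sum\pm t_i$ and $v_t=\sum\pm v_{t_i}$, then a lift compatible with every $v_{t_i}$ is compatible with $v_t$.

If $\cF$ is scalable, then $\sum c_tt=0$ implies that $\sum c_tv_t$ is orthogonal to $\cF$, and hence zero. So $t\mapsto v_t$ extends to a linear map. Therefore {\it to prove Theorem~\ref{thm:rigid} it suffices to show that $\cF$ is scalable}.

Let $\Gamma(\cS)$ be the graph on $\cS$ whose edges are the non-orthogonal pairs. For an orthogonal pair, compatibility does not depend on the lifts. For a non-orthogonal pair, the lifts $u_t+\phi_tt$ and $u_{t'}+\phi_{t'}t'$ are compatible if and only if $\phi_{t'}-\phi_t$ equals the {\it gain}
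\[
\gamma(t,t')=\frac{\ip{u_t}{t'}-\ip{u_{t'}}{t}}{\ip{t}{t'}} .
\]
Call a cycle {\it balanced} if its gains add up to zero. Then $\cS$ is scalable if and only if its orthogonal pairs are compatible and all induced cycles of $\Gamma(\cS)$ are balanced. Two scalings differ by $\phi_tt$, where $\phi$ is constant on each component of $\Gamma(\cS)$.

\begin{lemma}\label{lem:basic}
Let $a,b\in\cF$, and let $p$, $p+a$, $p+b$ lie in one Delaunay cell.
\begin{enumerate}
\item If $a\perp b$, then all lifts of $a$ and $b$ are compatible.
\item If $b-a\in\cF$ and $u_a+u_{b-a}-u_b\in\lin(a,b)$, then $\{a,b,b-a\}$ has a scaling with $v_b=v_a+v_{b-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Assertion (1).} By~\eqref{eq:pow} the cell contains $p+a+b$. For the boundary of this rectangle, \eqref{eq:norm} reads $\ip{u_a}{b}=\ip{u_b}{a}$.

\noindent{\bf Assertion (2).} Choose lifts with $v_b=v_a+v_{b-a}$. Since $p_i-p_{i-1}$ is orthogonal to $p_{i-1}+p_i-2x$, we may replace $u$ by $v$ in~\eqref{eq:norm}. For the boundary of our triangle this gives $\ip{v_a}{b}=\ip{v_b}{a}$. The other two pairs follow by linearity.
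\end{proof}

\section{Scalings of a Delaunay cell}\label{sec:cell}

In this section we fix a cell $D=D(x)$, write $\pi=\pi_x$, and prove the following.

\begin{theorem}\label{thm:local}
The set of edge vectors of $D$ is scalable.
\end{theorem}

The difficulty is that three pairwise adjacent vertices of $D$ need not span a face, so the hypothesis on $u$ says nothing about them directly.

\subsection{Decompositions and sizes}

An {\it edge at} $p\in D$ is a vector $t\in\cF$ with $p+t\in D$. When convenient we move a vertex of $D$ to the origin and identify the edges at it with their endpoints.

Two consequences of~\eqref{eq:pow} will be used constantly. Let $p,q,r\in D$.
\begin{itemize}
\item We have $\ip{q-p}{r-p}\ge0$, with equality if and only if $q+r-p\in D$. In particular, $0\le\ip{t}{r-p}\le|t|^2$ for every edge $t$ at $p$.
\item If $q-p=\mu+\mu'$ with $\mu,\mu'\in\Lambda$ and $\ip{\mu}{\mu'}\ge0$, then $\mu\perp\mu'$ and $p+\mu\in D$.
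\end{itemize}
Put
\[
g_{pq}(y)=\ip{y-p}{y-q},\qquad [p,q]=\{y\in D: g_{pq}(y)=0\}.
\]
The set $[p,q]$ is invariant under $y\mapsto \bar y=p+q-y$. For $p\ne q$ it equals $\{p,q\}$ exactly when $q-p\in\cF$. On $D$ the function $g_{pq}$ is non-negative and agrees with an affine function, because $D$ lies on a sphere. Thus, if $g$ is any function of this kind, then
\begin{equation}\label{eq:add}
g(y)+g(\bar y)=g(p)+g(q)\qquad\text{for } y\in[p,q].
\end{equation}
In particular, $g(y)\le g(q)$ for all $y\in[p,q]$ if $g(p)=0$.

A {\it decomposition} of $q-p$ is a set of pairwise orthogonal facet vectors with sum $q-p$. Its members are edges at $p$, and adding any subset of them to $p$ gives a point of $[p,q]$. If $q-p=\mu+\mu'$ with $\mu\perp\mu'$ in $\Lambda$, then the union of decompositions of $\mu$ and $\mu'$ is a decomposition of $q-p$, because non-negative inner products with zero sum all vanish. Hence decompositions exist. They need not be unique.

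\begin{definition}
The {\it size} of a triple of points of $D$ is
\[
e(p,q,r)=\tfrac12\bigl(|q-p|^2+|r-q|^2+|p-r|^2\bigr)=|q-p|^2+g_{pq}(r).
\]
The {\it size} of a set $\cS$ of edges at one vertex is $e(\cS)=\sum_t|t|^2-\sum_{\{t,t'\}}\ip{t}{t'}$, where the second sum runs over the two-element subsets of $\cS$.
\end{definition}

Suppose a set $\cS$ of edges at $0$ is partitioned into three, possibly empty, sets of pairwise orthogonal vectors. Their sums $\alpha_1,\alpha_2,\alpha_3$ lie in $D$, and $e(\cS)=e(\alpha_1,\alpha_2,\alpha_3)$. In particular, $e\{a,b\}=e(0,a,b)$ and $e\{a,b,c\}=e(a,b,c)$.

For $y,y'\in[p,q]$ and $r\in D$, a computation with the origin at $\frac12(p+q)$ gives
\begin{equation}\label{eq:mono}
e(p,q,r)-e(y,y',r)=\ip{r-\bar y}{y'-\bar y}\ge0 .
\end{equation}

\begin{lemma}\label{lem:corner}
Let $a,b$ be distinct non-orthogonal edges at $0$, let $y\in[a,b]\setminus\{a,b\}$, and let $\zeta\in[0,y]$ be an edge at $0$. Then $\zeta$ is distinct from and not orthogonal to each of $a$, $b$, and
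\[
e\{a,\zeta\}<e\{a,b\},\qquad e\{b,\zeta\}<e\{a,b\},\qquad e\{a,b,\zeta\}\le e\{a,b\}.
\]
\end{lemma}

\begin{proof}
The point $\bar y=a+b-y$ differs from $0$ and $a$, so $g_{0a}(\bar y)>0$. By~\eqref{eq:add}, $g_{0a}(\zeta)\le g_{0a}(y)<g_{0a}(b)$. This gives the first inequality and $\zeta\neq b$. The second inequality and $\zeta\ne a$ follow by symmetry. Finally, $\ip{\zeta}{a+b}\ge\ip{\zeta}{y}=|\zeta|^2$. This gives the third inequality and, by~\eqref{eq:strict}, the non-orthogonality.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $a,b,c$ be distinct pairwise non-orthogonal edges at $0$. Choose decompositions of $b-a$, $c-b$ and $a-c$. Then $a$ is not in the linear span of their members.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_n$ be the members and $E_1,E_2,E_3$ the three index sets. Write $\epsilon_I=\sum_{i\in I}\epsilon_i$. The $\epsilon_i$ add up to zero. The numbers $\omega_{ij}=-\ip{\epsilon_i}{\epsilon_j}$, $i\ne j$, are non-negative, and vanish if $i$ and $j$ lie in the same $E_k$. So Selling's formula
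\[
\Bigl|\sum\mu_i\epsilon_i\Bigr|^2=\sum_{i<j}\omega_{ij}(\mu_i-\mu_j)^2
\]
holds, and $e(a,b,c)=\sum_{i<j}\omega_{ij}$. The centroid $m$ of $a,b,c$ has $\pi(m)=-\frac29\sum_{i<j}\omega_{ij}$. Also $m-a=\sum\chi_i\epsilon_i$, where $\chi_i=\frac23,\frac13,0$ on $E_1,E_2,E_3$ respectively.

Suppose that $-a=\sum\mu_i\epsilon_i$. For $z=0$ and for $z=2a$ we have $m-z=\sum\nu_i\epsilon_i$, with $\nu_i=\chi_i-\mu_i$ and $\nu_i=\chi_i+\mu_i$ respectively. Let $\tau$ be uniform in $[0,1)$. The random lattice point $Y=z+\sum\lfloor\nu_i+\tau\rfloor\epsilon_i$ has mean $m$. With $\psi(s)=\{s\}(1-\{s\})$ we obtain
\[
0\le\mathbb E\,\pi(Y)=\pi(m)+\mathbb E|Y-m|^2=\sum_{i<j}\omega_{ij}\bigl(\psi(\nu_i-\nu_j)-\tfrac29\bigr).
\]
The function $\psi(\frac13+s)+\psi(\frac13-s)$ is even and $1$-periodic. It equals $\frac49-2s^2$ on $[0,\frac13]$ and is at most $\frac5{18}$ on $[\frac13,\frac12]$. Adding the inequalities for the two values of $z$, we conclude that $\mu_i-\mu_j\in\ZZ$ whenever $\omega_{ij}>0$. The $\epsilon_i$ add up to zero on each component of the graph $\{\omega_{ij}>0\}$, so we may take all $\mu_i$ to be non-negative integers.

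Note that $\ip{\epsilon_I}{\epsilon_J}$ is non-negative for nested sets and non-positive for disjoint sets. Since $-a=\sum_{k\ge1}\epsilon_{\{i\,:\,\mu_i\ge k\}}$, Proposition~\ref{prop:crit} gives $-a=\epsilon_I$ for some $I$. Then
\[
-b=\epsilon_{I\setminus E_1}-\epsilon_{E_1\setminus I},\qquad -c=\epsilon_{I\cup E_3}+\epsilon_{I\cap E_3},
\]
and by the same proposition one term vanishes in each expression. If $\epsilon_{I\setminus E_1}=0$, then $0\in[a,b]$. If $\epsilon_{I\cup E_3}=0$, then $0\in[c,a]$. Otherwise $E_1\subseteq I\subseteq E_1\cup E_2$, and $0\in[b,c]$. In each case two of $a,b,c$ are orthogonal, a contradiction.
\end{proof}

\subsection{The inductive statement}

\begin{proposition}\label{prop:ind}
Every triple $p,q,r\in D$ has the following properties.
\begin{enumerate}
\item[(W)] There are decompositions of $q-p$, $r-q$ and $p-r$ such that the sum of the values of $u$ on all their members lies in the linear span of these members.
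\item[(F)] Let $t=q-p\in\cF$, and let $\cZ$ be a decomposition of $r-p$ with no member orthogonal to $t$. Then there are a decomposition $\cZ'$ of $r-q$ and a scaling of $\{t\}\cup\cZ\cup\cZ'$ with $v(\cZ)=v_t+v(\cZ')$.
\end{enumerate}
\end{proposition}

Sizes take finitely many values. Until the end of the proof of the proposition, {\it we fix $M$ and assume {\rm(W)} and {\rm(F)} for all triples of size less than $M$}.

We say that a triple $(p,q,r)$ {\it splits} if
\[
q-p=\lambda_1+\lambda_2,\qquad r-p=\mu_1+\mu_2,\qquad \{\lambda_1,\mu_1\}\perp\{\lambda_2,\mu_2\},
\]
where $\lambda_i,\mu_i\in\Lambda$ and neither pair $(\lambda_i,\mu_i)$ is $(0,0)$. This does not depend on the order of the three points.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item Let $a,b$ be distinct non-orthogonal edges at one vertex, with $e\{a,b\}<M$, and let $\cZ$ be any decomposition of $b-a$. Then no member of $\cZ$ is orthogonal to $a$. Any compatible lifts $v_a,v_b$ extend to a scaling of $\{a,b\}\cup\cZ$ with $v_b=v_a+v(\cZ)$.
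\item A triple of size $M$ that splits satisfies {\rm(W)}.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Assertion (1).} Let the vertex be $0$. A member $\epsilon\perp a$ would have $\ip{\epsilon}{b}=|\epsilon|^2$, so $\epsilon=b$ by~\eqref{eq:strict}, which is impossible. Apply (F) to the triple $(a,0,b)$. The only decomposition of $b$ is $\{b\}$. Adding $\phi t$ to every lift $v_t$, for a constant $\phi$, gives the prescribed $v_a$ and $v_b$.

\noindent{\bf Assertion (2).} The triples $(p,p+\lambda_i,p+\mu_i)$ lie in $D$ and have positive sizes adding up to $M$. Take the unions of the decompositions that (W) provides for them.
\end{proof}

\subsection{Cycles at a vertex}

\begin{lemma}\label{lem:tri}
Let $a,b,c$ be distinct pairwise non-orthogonal edges at $0$, each pair of which has size less than $M$. Suppose that either $e\{a,b,c\}<M$, or $e\{a,b,c\}=M$ and one of $a-b$, $b-c$, $c-a$ is not in $\cF$. Then the cycle $(a,b,c)$ is balanced.
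\end{lemma}

\begin{proof}
{\bf Case 1: the triple of points $a,b,c$ satisfies (W).} Choose lifts $v_a$, $v_b$, $v_c$, $v_a+\kappa a$, each compatible with the preceding one. Apply Lemma~\ref{lem:pair}(1) to the three decompositions from (W), and add the results. We find that $\kappa a$ is a sum of lifts of all their members, so it lies in their span. By Lemma~\ref{lem:indep}, $\kappa=0$.

\noindent{\bf Case 2: the triple has size $M$ and does not split.} Say $a-b\notin\cF$. Choose $y,\bar y\in[a,b]\setminus\{a,b\}$ with $y+\bar y=a+b$. Put
\[
\alpha(z)=g_{0b}(z)-\ip{z}{c},\quad \beta(z)=g_{0a}(z)-\ip{z}{c},\quad \theta(z)=g_{0a}(z)+g_{0b}(z)-\ip{z}{c}.
\]
These functions are additive on orthogonal sums, and $\theta\ge\max(\alpha,\beta)$ on $D$. We have $\alpha(a)=M-e\{b,c\}>0$ and $\beta(b)=M-e\{a,c\}>0$. Moreover,
\[
\theta(y)+\theta(\bar y)=\alpha(a)+\beta(b)=M-|c|^2-\ip{a}{b}.
\]
We may name the two points so that $\ip{y}{c}>0$ and $\theta(y)<\alpha(a)+\beta(b)$. Indeed, if neither is orthogonal to $c$, take for $y$ the one with smaller $\theta$. If $\bar y\perp c$, then $\theta(\bar y)>0$.

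Since the triple does not split, $\bar y$ lies in neither $[b,c]$ nor $[a,c]$. So~\eqref{eq:add} gives $\alpha(y)=\alpha(a)-g_{bc}(\bar y)<\alpha(a)$, and likewise $\beta(y)<\beta(b)$.

Fix a decomposition of $y$. We claim that some member $\zeta\not\perp c$ has $\alpha(\zeta)<\alpha(a)$ and $\beta(\zeta)<\beta(b)$. Suppose not. Members orthogonal to $c$ have $\alpha,\beta>0$, so every member has $\max(\alpha,\beta)>0$. Some member $\zeta_1$ is not orthogonal to $c$, and by symmetry we may assume $\alpha(\zeta_1)\ge\alpha(a)$. As $\alpha(y)<\alpha(a)$, another member $\zeta_2$ has $\alpha(\zeta_2)<0$. Then $\zeta_2\not\perp c$, and so $\beta(\zeta_2)\ge\beta(b)$. Summing $\theta$ over the decomposition gives $\theta(y)\ge\alpha(a)+\beta(b)$, a contradiction.

By Lemma~\ref{lem:corner}, $\zeta$ is not orthogonal to $a$ or $b$, and $e\{a,b,\zeta\}<M$. In particular $\zeta\ne c$. The claim says that $e\{\zeta,b,c\}<M$ and $e\{a,\zeta,c\}<M$. The pairs $\{a,\zeta\}$ and $\{b,\zeta\}$ have size less than $M$ by Lemma~\ref{lem:corner}, and
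\[
e\{\zeta,c\}\le e(0,y,c)=|c|^2+\ip{a}{b}+\theta(y)<M .
\]
By Case 1 the three triangles through $\zeta$ are balanced, and hence so is $(a,b,c)$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $C=(t_1,\dots,t_k)$, $k\ge4$, be an induced cycle of edges at one vertex, with $e(C)\le M$. Then $C$ is balanced.
\end{lemma}

\begin{proof}
Let the vertex be $0$, and write $\omega_{ij}=\ip{t_i}{t_j}$. Since $t_{i-1}+t_{i+1}\in D$, we have $|t_i|^2\ge\omega_{i-1,i}+\omega_{i,i+1}$. Call $t_i$ {\it tight} if equality holds, that is, if $t_i\in[0,t_{i-1}+t_{i+1}]$. The inequality shows that all subsets of $C$ have size at most $M$. By~\eqref{eq:strict}, adjacent pairs have size less than $M$.

For a cycle that is not necessarily induced, let $\tilde e$ be defined like $e$, but with only consecutive pairs counted. Deleting a vertex $t$ whose neighbors $z,z'$ are adjacent decreases $\tilde e$ by $\ip{z-t}{z'-t}\ge0$, and if this is zero then $z-z'\notin\cF$. So if such a deletion turns a cycle with $\tilde e\le M$ into a triangle whose pairs have size less than $M$, then Lemma~\ref{lem:tri} applies to this triangle.

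Consider counterexamples $C$ of minimal length $k$.

\noindent{\bf Step 1.} {\it If $t_2-t_1\notin\cF$, then $t_1$ is not tight, and $t_2$ can be replaced by an edge $\zeta$ with $e\{t_1,\zeta\}<e\{t_1,t_2\}$ so that $C$ remains a counterexample.}

Choose $y\in[t_1,t_2]\setminus\{t_1,t_2\}$ with $\ip{y}{t_3}>0$; one of $y,\bar y$ always qualifies. Choose a member $\zeta\not\perp t_3$ of a decomposition of $y$. It is orthogonal to $t_4,\dots,t_{k-1}$. By Lemmas~\ref{lem:corner} and~\ref{lem:tri}, the triangle $(t_1,t_2,\zeta)$ is balanced.

For $g=g_{0,t_1+t_3}$ we have $g(t_1)=0$, and so $g(\zeta)\le g(y)\le g(t_2)$. Hence
\[
e\{\zeta,t_3\}<e\{t_1,\zeta,t_3\}\le e\{t_1,t_2,t_3\}\le M .
\]
Since $g_{0t_2}(\zeta)<g_{0t_2}(t_1)$ by Lemma~\ref{lem:corner}, also $e\{t_2,t_3,\zeta\}<e\{t_1,t_2,t_3\}$. So $(t_2,t_3,\zeta)$ is balanced. Therefore $C'=(t_1,\zeta,t_3,\dots,t_k)$ is unbalanced, and $\tilde e(C')=e(C)+g(\zeta)-g(t_2)\le M$.

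If $\zeta\not\perp t_k$, the same estimates show that $e\{\zeta,t_k\}<M$ and that $(t_k,t_1,\zeta)$ is balanced. Deleting $t_1$ from $C'$ then gives a shorter unbalanced induced cycle. This contradicts the minimality of $k$, or Lemma~\ref{lem:tri} if $k=4$. So $\zeta\perp t_k$, and $C'$ is a counterexample.

If $t_1$ were tight, $g_{0,t_2+t_k}$ would vanish at $t_1$ and $t_2$, and hence at $y$ and $\zeta$. Then $\ip{\zeta}{t_2}=|\zeta|^2$, contrary to~\eqref{eq:strict}.

\noindent{\bf Step 2.} {\it No vertex of $C$ is tight.}

Suppose $t_1$ is tight. By Step 1, $a=t_1-t_2\in\cF$. The point $y=t_2+t_k-t_1\in[0,t_2+t_k]$ is orthogonal to $t_1$ and not to $t_3$. Let $\cY$ be a decomposition of $y$, and let $\zeta\in\cY$, $\zeta\not\perp t_3$. Then $\zeta\perp t_1$ and $\ip{\zeta}{t_2+t_k}=|\zeta|^2$. By~\eqref{eq:strict}, $\zeta$ is orthogonal to neither $t_2$ nor $t_k$.

Take a scaling of the path $t_k,t_1,t_2$. By Lemma~\ref{lem:pair}(1), $v_a=v_{t_1}-v_{t_2}$ is a lift of $a$, and it is compatible with $v_{t_k}$. The vectors $a$ and $t_k$ are non-orthogonal edges at the vertex $t_2$, with $t_k-a=y$ and
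\[
e\{a,t_k\}=e\{t_2,t_k\}-\omega_{12}<M .
\]
So Lemma~\ref{lem:pair}(1) gives a lift $v_\zeta$ compatible with $v_a$ and $v_{t_k}$. It is compatible with $v_{t_1}$ by Lemma~\ref{lem:basic}(1), and hence with $v_{t_2}$. Thus the cycle $(t_1,t_2,\zeta,t_k)$ is balanced. In particular $\zeta\ne t_3$.

By~\eqref{eq:mono},
\[
e\{t_2,t_3,\zeta\}=e\{t_2,t_3,t_k\}-\ip{t_3-t_k}{\zeta-t_k}\le M,
\]
and equality forces $\zeta-t_3\notin\cF$. Furthermore,
\begin{gather*}
e\{\zeta,t_3\}\le e(0,y,t_3)=e\{t_2,t_3,t_k\}-|t_1|^2<M,\\
e\{\zeta,t_2\}=|t_2|^2+\ip{\zeta}{t_k}<e\{t_2,t_k\}\le M .
\end{gather*}
So $(t_2,t_3,\zeta)$ is balanced. Symmetrically, if $\zeta\not\perp t_{k-1}$, then $e\{\zeta,t_{k-1}\}<M$ and $(t_k,t_{k-1},\zeta)$ is balanced.

It follows that $C'=(\zeta,t_3,\dots,t_k)$ is unbalanced, which is already a contradiction for $k=4$. For $k\ge5$ we have $\tilde e(C')=e(C)-\ip{\zeta-t_2}{t_3-t_2}\le M$, and $\zeta$ is orthogonal to $t_4,\dots,t_{k-2}$. Either $C'$ is induced, or it becomes an unbalanced induced cycle when $t_k$ is deleted. This contradicts the minimality of $k$ or Lemma~\ref{lem:tri}.

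\noindent{\bf Step 3.} Choose $C$ with $e\{t_1,t_2\}+e\{t_1,t_k\}$ minimal. By Step 1 and its mirror image, $a=t_2-t_1$ and $b=t_k-t_1$ lie in $\cF$. By Step 2, $\ip{a}{b}>0$. So $C'=(a,t_3,\dots,t_{k-1},b)$ is an induced cycle of edges at the vertex $t_1$, and $e(C')=e(C)$.

Take a scaling of the path $t_k,t_1,t_2$. Then $v_a=v_{t_2}-v_{t_1}$ and $v_b=v_{t_k}-v_{t_1}$ are compatible lifts. By Lemma~\ref{lem:basic}(1), a lift of $t_3$ is compatible with $v_a$ if and only if it is compatible with $v_{t_2}$. The same holds for $t_{k-1}$, $v_b$ and $v_{t_k}$. So $C'$ is unbalanced, and minimality forces $k=4$.

Now $a-b=t_2-t_4\notin\cF$. Since $t_3$ is not tight, $e\{a,b\}=e\{t_1,t_2,t_4\}<M$. Also $e\{a,t_3\}=e\{t_1,t_2,t_3\}-\omega_{12}<M$, and similarly $e\{b,t_3\}<M$. This contradicts Lemma~\ref{lem:tri}.
\end{proof}

Together with Lemma~\ref{lem:basic}(1), the last two lemmas give the following.

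\begin{corollary}\label{cor:scal}
Let $\cS$ be a set of edges at one vertex. Suppose that all induced cycles of $\Gamma(\cS)$ have size at most $M$, and that all triangles of $\Gamma(\cS)$, as well as the pairs in them, have size less than $M$. Then $\cS$ is scalable.
\end{corollary}

\subsection{Moving the vertex}

\begin{lemma}\label{lem:move}
Let $\cE\neq\varnothing$ be a decomposition of $q-p$, and $\cZ$ a decomposition of $r-p$. Suppose that $(p,q,r)$ has no splitting in which $\lambda_1$ is the sum of a subset of $\cE$. Suppose also that either $e(p,q,r)<M$, or $e(p,q,r)=M$ and $|\cE|\ge2$.

Then $\cE\cup\cZ$ is scalable, and every scaling of it has the following property. There are a decomposition $\cZ'$ of $r-q$ and a scaling of $\cE\cup\cZ'$, with the same lifts on $\cE$, such that $v(\cZ)=v(\cE)+v(\cZ')$.
\end{lemma}

\begin{proof}
Let $y$ be the sum of $p$ and a subset of $\cE$, and let $\cE_y$ be $\cE$ with the signs reversed on this subset. Then $\cE_y$ is a decomposition of $\bar y-y$, and $e(y,\bar y,r)=e(p,q,r)$. For every decomposition $\cX$ of $r-y$ we have three facts.

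\noindent{\bf (a)} {\it $\Gamma(\cE_y\cup\cX)$ is connected.} Otherwise we would get a forbidden splitting.

\noindent{\bf (b)} {\it $e(y,y+\epsilon,r)<M$ for $\epsilon\in\cE_y$.} Indeed, $e(y,\bar y,r)-e(y,y+\epsilon,r)$ is the sum of the non-negative terms $|\epsilon'|^2-\ip{\epsilon'}{r-y}$ over the other members $\epsilon'$ of $\cE_y$. If one of them vanished, $\epsilon'$ would belong to a decomposition of $r-y$ and would be an isolated vertex in (a).

\noindent{\bf (c)} {\it $\cE_y\cup\cX$ is scalable, and remains so after adding one edge $\eta$ at $y$ with $y+\eta\in[y,r]$.} By~\eqref{eq:mono}, applied twice, every subset has size at most $e(y,\bar y,r)\le M$. A triangle contains exactly one $\epsilon\in\cE_y$, so the triangle and its pairs have size at most $e(y,y+\epsilon,r)<M$. Now use Corollary~\ref{cor:scal}.

We walk from $p$ to $q$ along the members of $\cE$. It suffices to describe one step, from $y$ to $y+\epsilon$, given a scaling of $\cE_y\cup\cX$. Write $\cX=\cX_0\cup\cX_1$, where $\cX_0$ consists of the members orthogonal to $\epsilon$. By (b) and~\eqref{eq:mono} we can apply (F) to $\epsilon$ and $\cX_1$. This gives a decomposition $\cY$ of $\sum\cX_1-\epsilon$ and an extension of our scaling of $\{\epsilon\}\cup\cX_1$ to $\cY$, with
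\begin{equation}\label{eq:step}
v(\cY)=v(\cX_1)-v_\epsilon .
\end{equation}
The set $\cX_0\cup\cY$ is a decomposition of $r-y-\epsilon$. It remains to check that $v_\eta$ and $v_{\epsilon'}$ are compatible for $\eta\in\cY$ and $\epsilon'\in\cE_y\setminus\{\epsilon\}$. If $\eta\perp\epsilon'$, this is Lemma~\ref{lem:basic}(1).

Suppose $\eta\perp\epsilon$. Then $\eta$ is an edge at $y$, and $\ip{\eta}{r-y}=\ip{\eta}{\sum\cX_1}=|\eta|^2$. By (a) and (c), the scaling of $\cE_y\cup\cX$ extends to $\eta$. Since $\eta$ is not orthogonal to some member of $\cX_1$, the extension is $v_\eta$. So $v_\eta$ and $v_{\epsilon'}$ are compatible.

The remaining $\eta$ are adjacent to both $\epsilon$ and $\epsilon'$. By (c) at the vertex $y+\epsilon$, the number $\gamma(\epsilon,\eta)+\gamma(\eta,\epsilon')$ is the same for all of them. Hence
\[
\ip{v_\eta}{\epsilon'}-\ip{v_{\epsilon'}}{\eta}=\kappa\ip{\eta}{\epsilon'}
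\]
with $\kappa$ independent of $\eta$. By~\eqref{eq:step}, the left-hand sides add up to zero over $\cY$. Since $\ip{\eta}{\epsilon'}>0$ for the remaining $\eta$, we get $\kappa=0$.
\end{proof}

\subsection{Three pairwise adjacent vertices}

\begin{lemma}\label{lem:flat}
Let $T=\{p,q,r\}\subseteq D$ have size $M$, and let $q-p$, $r-q$, $p-r$ lie in $\cF$. Then $\Delta=u_{q-p}+u_{r-q}+u_{p-r}$ lies in $\lin(q-p,r-p)$.
\end{lemma}

\begin{proof}
Suppose not. Then $T$ is not a Delaunay cell, and $H=\aff T+\RR\Delta$ is three-dimensional. Call $w\in D\setminus T$ {\it central} if $\ip{t}{p+q+r-3w}<2|t|^2$ for every edge $t$ at $w$.

\noindent{\bf Step 1.} {\it A central point $w$ is adjacent to $p,q,r$ and lies in $H\setminus\aff T$.}

Choose decompositions $\cZ_p,\cZ_q,\cZ_r$ of $p-w$, $q-w$, $r-w$, and let $\cS$ be their union. For $\delta\in\cZ_p$ centrality says that
\begin{equation}\label{eq:central}
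\ip{\delta}{q-w}+\ip{\delta}{r-w}<|\delta|^2,
\end{equation}
and similarly for $\cZ_q$ and $\cZ_r$. So the three sets are disjoint, $e(\cS)=M$, and all proper subsets of $\cS$ have smaller size.

Since $q-p\in\cF$, a splitting of $(w,p,q)$ has $\lambda_i=\mu_i$ for some $i$. By~\eqref{eq:central} this $\lambda_i$ is not the sum of a subset of $\cZ_p$. So Lemma~\ref{lem:move} applies to $(w,p,q)$. It shows that $\cZ_p\cup\cZ_q$ is scalable, and that $v(\cZ_q)-v(\cZ_p)$ is a lift of $q-p$ for each of its scalings. The same holds for the other two sides of $T$.

If $|\cS|>3$, then $\cS$ is scalable by Corollary~\ref{cor:scal}. The three lifts then add up to zero, contrary to the assumption on $\Delta$. So $|\cS|=3$, and adding the three relations gives $\Delta\in\lin(p-w,q-w,r-w)$.

\noindent{\bf Step 2.} {\it Let $o=\beta_pp+\beta_qq+\beta_rr+\beta_{w^*}w^*$ be an affine combination with $w^*\in D$, $\beta_{w^*}\le0$ and $\beta_p,\beta_q,\beta_r<\frac12$. If $w\notin T$ is a point of $D$ nearest to $o$, then $w$ is central.}

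For an edge $t$ at $w$ and $z\in D$ put $b_z=|t|^2-\ip{t}{z-w}\ge0$. Since $w+t$ is no nearer to $o$ than $w$, we have $\sum\beta_zb_z\ge\frac12|t|^2$. Hence $b_p+b_q+b_r>|t|^2$, as required.

\noindent{\bf Step 3.} For any point $o$, the points of $D$ nearest to $o$ form a face of $D$, and hence a Delaunay cell. Let $o$ be the circumcenter of $T$. The triangle is acute, so the barycentric coordinates of $o$ are less than $\frac12$. Since $T$ is not a cell, some $w^*\notin T$ is nearest to $o$. By Steps 1 and 2, $T\cup\{w^*\}$ is a tetrahedron in $H$ with pairwise adjacent vertices. In particular, its faces are acute.

Let $o'\in H$ be its circumcenter, with barycentric coordinates $\beta_z$. We have $\beta_{w^*}\le0$, because $|w^*-o|\le|p-o|$. To bound $\beta_p$, let $o_1$ and $R$ be the circumcenter and circumradius of the triangle $qrw^*$. Let $p_1$ be the projection of $p$ to its plane, and put $h=|p-p_1|$. Then
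\[
\beta_p=\frac12+\frac{|p_1-o_1|^2-R^2}{2h^2}.
\]
The point $p_1$ lies in the three open strips $0<\ip{y-z}{z'-z}<|z'-z|^2$, where $z,z'$ are distinct points among $q,r,w^*$. These strips cut out the hexagon spanned by $q,r,w^*$ and their antipodes on the circumcircle. So $\beta_p<\frac12$, and likewise $\beta_q,\beta_r<\frac12$.

By Steps 1 and 2, all points of $D$ nearest to $o'$ lie in $H$. The points of $D\cap H$ are equidistant from $o'$, so $D\cap H$ is a Delaunay $3$-cell. In each of the five types of $3$-cells, three pairwise adjacent vertices span a face. So $T$ is a cell, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
Consider a triple of size $M$. If two of its points coincide, both properties are trivial. If all three differences lie in $\cF$, use Lemmas~\ref{lem:flat} and~\ref{lem:basic}(2). So assume that some difference is non-zero and not in $\cF$.

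\noindent{\bf Property (W).} If the triple splits, use Lemma~\ref{lem:pair}(2). Otherwise apply Lemma~\ref{lem:move}, with $\cE$ a decomposition of that difference.

\noindent{\bf Property (F).} Let $|\cZ|\ge2$. Apply Lemma~\ref{lem:move} to the triple $(p,r,q)$, with the decompositions $\cZ$ of $r-p$ and $\{t\}$ of $q-p$. There is no forbidden splitting, because $t\in\cF$ and no member of $\cZ$ is orthogonal to $t$. After a change of signs we obtain $\cZ'$ and scalings of $\cZ\cup\{t\}$ and $\cZ\cup\cZ'$ with $v_t=v(\cZ)-v(\cZ')$. By linearity, $v_t$ is compatible with the lifts of $\cZ'$ as well.

If $\cZ=\{t'\}$, then $t'-t\notin\cF$. Apply the case just proved to the triple $(q,p,r)$ and any decomposition of $t'-t$, as in the proof of Lemma~\ref{lem:pair}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may now take $M$ larger than all sizes. By Corollary~\ref{cor:scal}, the edges at a fixed vertex have a scaling $v$. They span $V=\lin(D-D)$. Compatibility implies that there is a symmetric operator $B$ on $V$ that sends each of these edges $t$ to the orthogonal projection of $v_t$ to $V$. Call a lift of an edge vector $t$ of $D$ {\it good} if its projection to $V$ is $Bt$. Good lifts are pairwise compatible, so it suffices to show that every edge vector has one.

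Suppose that all edges at $p$ have good lifts. Let $t$ be one of them, and let $\zeta\ne-t$ be an edge at $p+t$. If $\zeta\perp t$, then $\zeta$ is an edge at $p$. Otherwise apply Lemma~\ref{lem:pair}(1) to $-t$ and $\zeta$, starting from the good lift of $-t$. It gives $v_\zeta=v_{-t}+v(\cZ)$, where $\cZ$ consists of edges at $p$ that are not orthogonal to $t$. Their lifts are compatible with $v_t$ and hence good. So $v_\zeta$ is good. The graph of $D$ is connected, and the theorem follows.
\end{proof}

\section{From cells to the lattice}\label{sec:global}

For a finite set $S\subset\Lambda$ put $\cF(S)=\cF\cap(S-S)$.

\begin{definition}
The set $S$ is {\it integrable} if there are a scaling $v$ of $\cF(S)$ and a map $U:S\to\RR^d$ such that $U(q)-U(p)=v_{q-p}$ whenever $p,q\in S$ and $q-p\in\cF$.
\end{definition}

\begin{theorem}\label{thm:global}
Every finite subset of $\Lambda$ is integrable.
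\end{theorem}

Applied to $\{0\}\cup\cF$, this shows that $\cF$ is scalable, and so proves Theorem~\ref{thm:rigid}.

Subsets of integrable sets are integrable. Delaunay cells are integrable too. Indeed, the scaling from Theorem~\ref{thm:local} sums to zero around each rectangle and, by Lemma~\ref{lem:basic}(2), around each triangular face.

We also need a remark on changing the scaling. The components of a graph $\Gamma(\cS)$ generate mutually orthogonal lattices. By Proposition~\ref{prop:crit}, a facet vector in their sum lies in one of them. Two scalings of $\cS$ differ by a symmetric linear map that is scalar on each of these lattices, and such a map can be added to both $v$ and $U$. This proves the following.

\begin{lemma}\label{lem:ext}
Let $S$ be integrable, and let $\cS\subseteq\cF(S)$ generate the same lattice as $\cF(S)$. Then every scaling of $\cS$ extends to a scaling of $\cF(S)$ for which a map $U$ exists.
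\end{lemma}

\subsection{A minimal counterexample}

We order finite sets by the quantity
\[
s(S)=\min_x\max_{w\in S}\pi_x(w),
\]
much as in the Morse theory of \v Cech and Delaunay complexes~\cite{BE}. Up to translation, only finitely many sets have $s(S)$ below a given bound. If Theorem~\ref{thm:global} fails, choose a counterexample $S$ with minimal $s=s(S)$. Then $s>0$, since cells are integrable.

Let $x$ attain the minimum for $S$. Write $\pi=\pi_x$ and $D=D(x)$, and translate so that $0\in D$. Put $S_0=\{w\in\Lambda:\pi(w)<s\}$, and call the lattice points with $\pi(w)=s$ {\it active}. The set $S_0$ is integrable. Call a set $W$ of active points {\it bad} if $S_0\cup W$ is not integrable. Bad sets exist, and
\begin{equation}\label{eq:crit}
\conv W\cap\conv D\ne\varnothing\qquad\text{for every bad } W .
\end{equation}
Indeed, otherwise a small shift of $x$ in a separating direction would give $s(S_0\cup W)<s$. In particular, a bad set has at least two points.

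Every lattice point outside $D$ has a Delaunay neighbor with smaller $\pi$. So $S_0$ is connected by Delaunay edges, and every active $w$ has a {\it descent}, by which we mean a vector $t_w\in\cF$ with $w-t_w\in S_0$. Let $L$ be the lattice generated by $\cF(S_0)$. Then $S_0\subset L$, and so $\pi\ge s$ on $\Lambda\setminus L$.

\begin{lemma}\label{lem:glue}
Let $W$ be a set of active points, with any chosen descents $t_w$. Suppose that $\cS=\cF(S_0)\cup\{t_w:w\in W\}$ is scalable, and that no pair $\{w,w'\}\subseteq W$ with $w-w'\in\cF$ is bad. Then $W$ is not bad.
\end{lemma}

\begin{proof}
Take a scaling of $\cS$. Define $U$ on $S_0$ by Lemma~\ref{lem:ext}, and put $U(w)=U(w-t_w)+v_{t_w}$. Apply Lemma~\ref{lem:ext} to the sets $S_0\cup\{w\}$, and to the sets $S_0\cup\{w,w'\}$ with $w-w'\in\cF$. It shows that $U(q)-U(p)$ is a lift of $q-p$ for every Delaunay edge $\{p,q\}\subseteq S_0\cup W$. These lifts are sums of lifts of members of $\pm\cS$ along paths, so they are pairwise compatible. Two compatible lifts of the same vector coincide.
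\end{proof}

\begin{lemma}\label{lem:new}
Let $w\notin L$ be active, and let $q\in D$. Then $w-q=t+\ell$, where $t\in\cF$, $t\perp\ell$, the point $q+t$ is active, and $q+\ell\in D$. Moreover, $\ip{t}{\ell'}\ge0$ whenever $q+\ell'\in D$.
\end{lemma}

\begin{proof}
Let $t$ be a shortest vector with $w-t\in D$ and $\pi(q+t)\le s$; the vector $w-q$ has these properties. Then $t\notin L$, so $q+t$ is active.

Suppose that $t=\mu+\mu'$ with non-zero lattice vectors and $\ip{\mu}{\mu'}\ge0$, say with $\mu\notin L$. Identity~\eqref{eq:pow} with $y=q$ gives $\pi(q+\mu)\le s$, and with $y=w-t$ it gives $w-\mu\in D$. This contradicts the choice of $t$, so $t\in\cF$.

Finally, if $q+\ell'\in D$, then $s\le\pi(q+t+\ell')=s+2\ip{t}{\ell'}$. Equality holds for $\ell'=\ell=w-q-t$.
\end{proof}

We will use one more identity. Let $q$ be a random point of $D$ with mean $\mu w+(1-\mu)w'$, where $w,w'\in\RR^d$. Computing $\pi$ at this mean in two ways gives
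\begin{equation}\label{eq:var}
\mu\,\pi(w)+(1-\mu)\,\pi(w')=-\mathbb E\ip{w-q}{w'-q}.
\end{equation}

Let $k\ge2$ be the least cardinality of a bad set, and let $W$ be a bad set of this cardinality.

\subsection{Two points}

Let $W=\{w,w'\}$. By~\eqref{eq:crit} and~\eqref{eq:var}, some $q\in D$ has $\ip{w-q}{w'-q}\le-s$. So $w-w'\notin\cF$, and by~\eqref{eq:pow} the point $q'=w+w'-q$ lies in $D$. By Lemma~\ref{lem:glue}, we get a contradiction once we find descents for which $\cF(S_0)\cup\{t_w,t_{w'}\}$ is scalable.

If $w\in L$, then $w'\in L$; take any descents. A scaling of $\cF(S_0)$ extends to each of $t_w$ and $t_{w'}$ by Lemma~\ref{lem:ext}. Write $t_w=\sum_i a_i$ and $t_{w'}=\sum_j b_j$ with $a_i,b_j\in\cF(S_0)$. Then both $\ip{v_{t_w}}{t_{w'}}$ and $\ip{v_{t_{w'}}}{t_w}$ equal $\sum_{i,j}\ip{v_{a_i}}{b_j}$. So the two extensions are compatible.

If $w\notin L$, write $w-q=t+\ell$ as in Lemma~\ref{lem:new}. Then $w'=q'-t-\ell$, and $s=\pi(q'-t)+\pi(q'-\ell)$ by~\eqref{eq:pow}. Since $q'-t\notin L$, we get $q'-\ell\in D$. So we can take $t_w=t$ and $t_{w'}=-t$. The resulting set is contained in $\cF(S_0\cup\{w\})$, and is scalable.

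\subsection{Three or more points}

Let $k\ge3$. Let $L_1,\dots,L_m$ be the mutually orthogonal lattices generated by the components of $\Gamma(\cF(S_0))$. Let $V_j=\lin L_j$ and $V_0=L^\perp$, and write $y^j$ for the projection of $y$ to $V_j$. The function $\pi(y)=|y|^2-2\ip{x}{y}$ is additive with respect to $V_0\oplus\dots\oplus V_m$. Hence $D=D_1+\dots+D_m$ with $D_j=D\cap L_j$.

\noindent{\bf Step 1: $W$ forms a cycle.} Choose descents $t_w$. By Lemma~\ref{lem:glue} the set $\cS=\cF(S_0)\cup\{t_w:w\in W\}$ is not scalable. By the minimality of $k$, it becomes scalable when any one $t_w$ is removed. So $\Gamma(\cS)$ has an unbalanced cycle.

Say that $w$ {\it touches} $L_j$ if $t_w\not\perp L_j$. Call $w$ and $w'$ {\it linked} if they touch a common $L_j$ or if $t_w\not\perp t_{w'}$. For a linked pair, the difference $\phi_{t_{w'}}-\phi_{t_w}$ is the same in all scalings $u_t+\phi_tt$ of $\cF(S_0)\cup\{t_w,t_{w'}\}$. With these differences as gains, the graph of linked pairs has an unbalanced induced cycle, while every cycle missing a point of $W$ is balanced. So this graph is a single unbalanced cycle $w_1,\dots,w_k$. Indices are read modulo $k$.

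No $L_j$ is touched by three points. For $k\ge4$ this holds because there are no triangles, and for $k=3$ because the cycle would otherwise be balanced. It follows that $w_i\notin L$ for all $i$. Otherwise $t_{w_i}$ would lie in some $L_j$, and $w_{i-1},w_i,w_{i+1}$ would all touch $L_j$.

For a facet vector $t\notin L$ and $j\ge1$, Proposition~\ref{prop:crit} shows that $t^j\in L_j$ only if $t^j=0$. So $w_i$ touches $L_j$ exactly when $w_i^j\notin L_j$; we then write $i\sim j$. Consequently, if $i$ and $i'$ are distinct and not consecutive, then $w_i^0\perp w_{i'}^0$, and every facet vector in $w_i+L$ is orthogonal to every facet vector in $w_{i'}+L$.

\noindent{\bf Step 2: a linear relation.} For $q\in D$ put
\[
\lambda_i(q)=w_i^0+\sum_{j\ge1,\ i\sim j}(w_i^j-q^j).
\]
The point $q+\lambda_i(q)$ is obtained from $w_i$ by replacing its components in the untouched lattices by those of $q$. Since $\pi\ge s$ on $w_i+L$, the replaced components lie in the corresponding $D_j$, and the new point is active. By Lemma~\ref{lem:new} we may choose the descents so that $w_i-t_{w_i}\in D$. Then $t_{w_i}$ is also a descent of $q+\lambda_i(q)$. Hence the set $\{q+\lambda_i(q):1\le i\le k\}$ is bad for every $q\in D$.

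Given $y\in\RR^d$, let $q$ maximize $\ip{y}{\cdot}$ on $D$. By~\eqref{eq:crit}, $\ip{y}{\lambda_i(q)}\le0$ for some $i$. So no linear function is positive on all the vectors $\lambda_i(q)$, and $0$ lies in their convex hull. Thus there are $\mu_i\ge0$ with $\sum\mu_i=1$ and points $\bar q_j\in\conv D_j$ such that
\begin{equation}\label{eq:kkt}
\sum_i\mu_iw_i^0=0,\qquad\sum_{i\sim j}\mu_i(w_i^j-\bar q_j)=0\quad(1\le j\le m).
\end{equation}

\noindent{\bf Step 3: an inequality.} Let $q$ be a random point of $D$ with $\mathbb E\,q^j=\bar q_j$, and let $I=\{i:\mu_i\mu_{i+1}>0\}$. By additivity and~\eqref{eq:kkt},
\[
s=\sum_i\mu_i\pi(w_i)=\sum_i\mu_i|w_i^0|^2+\sum_{j\ge1}\sum_{i\sim j}\mu_i\pi(w_i^j).
\]
Take the inner product of the first relation in~\eqref{eq:kkt} with $w_i^0$, and sum over all $i$ with $\mu_i>0$. This gives
\[
\sum_i\mu_i|w_i^0|^2=-\sum_{i\in I}(\mu_i+\mu_{i+1})\ip{w_i^0}{w_{i+1}^0}.
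\]
If $L_j$ is touched by $w_i$ and $w_{i+1}$ with $i\in I$, then by~\eqref{eq:var} its contribution is $-(\mu_i+\mu_{i+1})\,\mathbb E\ip{w_i^j-q^j}{w_{i+1}^j-q^j}$. Any other $L_j$ contributes a non-negative multiple of $\pi(\bar q_j)\le0$. So there is a point $q\in D$ with
\[
s\le-\sum_{i\in I}(\mu_i+\mu_{i+1})\ip{\lambda_i(q)}{\lambda_{i+1}(q)} .
\]
Write $\lambda_i(q)=t_i+\ell_i$ as in Lemma~\ref{lem:new}. The products $\ip{t_i}{\ell_{i'}}$ and $\ip{\ell_i}{\ell_{i'}}$ are non-negative, so
\begin{equation}\label{eq:dynkin}
s\le-\sum_{i\in I}(\mu_i+\mu_{i+1})\ip{t_i}{t_{i+1}} .
\end{equation}

\noindent{\bf Step 4: the contradiction.} The $t_i$ are descents of the points of the bad set $\{q+\lambda_i(q)\}$. By Lemma~\ref{lem:glue}, $\cF(S_0)\cup\{t_1,\dots,t_k\}$ is not scalable. Hence the $t_i$ cannot all lie in $\cF(S_0\cup Y)$ for a set $Y$ of fewer than $k$ active points.

The points $q+t_i$ are active, and $\pi(q+t_i+t_{i+1})=2s+2\ip{t_i}{t_{i+1}}$. If $\ip{t_i}{t_{i+1}}<-s/2$ for some $i$, then $q+t_i+t_{i+1}\in S_0$. In this case $Y=\{q+t_l:l\ne i+1\}$ gives a contradiction.

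So $\ip{t_i}{t_{i+1}}\ge-s/2$ for all $i$. The weights in~\eqref{eq:dynkin} add up to at most $2$, with equality only if $I$ contains every index. Hence $\ip{t_i}{t_{i+1}}=-s/2$ for all $i$. Non-consecutive $t_i$ are orthogonal by Step 1. So the points $y_l=q+t_1+\dots+t_l$ satisfy
\[
\pi(y_l)=ls-(l-1)s=s\quad(1\le l<k),\qquad\pi(y_k)=ks-ks=0 .
\]
Now $Y=\{y_1,\dots,y_{k-1}\}$ gives a contradiction. This completes the proofs of Theorems~\ref{thm:global} and~\ref{thm:rigid}.\qed

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{thm:vanish}
If $P$ is a Voronoi parallelohedron of dimension $d\ge4$, then $H^1(Ven(P),\RR)=0$.
\end{theorem}

\begin{proof}
Let $c$ be a $1$-cocycle of $Ven(P)$. For an oriented Delaunay triangle $T$ with consecutive edge vectors $t_1,t_2,t_3$, choose numbers $\phi_i^T$ with $\phi_j^T-\phi_i^T=c(\pm t_i,\pm t_j)$. Put
\[
\rho(T)=\phi_1^Tt_1+\phi_2^Tt_2+\phi_3^Tt_3,
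\]
which does not depend on the choice. Put $\rho=0$ on rectangles. Then $\rho$ is a periodic $2$-cochain with values in $\RR^d$, and the inversion changes its sign.

We claim that $\rho$ is a cocycle. A tetrahedron, an octahedron or a pyramid contributes a $2$-sphere to $Ven(P)$, on which $c$ is the coboundary of a function $\phi$. On such a cell $\rho$ is the coboundary of $t\mapsto\phi_{\pm t}\,t$. The two bases of a prism cancel, and a parallelepiped has no triangular faces. This proves the claim.

Since the inversion acts trivially on $H^2$ of the torus, the class of $\rho$ is zero. So there is an odd map $u:\cF\to\RR^d$ with $u_{t_1}+u_{t_2}+u_{t_3}=\rho(T)$ for every triangle $T$. By Theorem~\ref{thm:rigid}, $u_t=Bt+\phi_tt$ with $B$ linear, and $\phi_{-t}=\phi_t$. Then $\sum_i(\phi_{t_i}-\phi_i^T)t_i=0$, so $\phi_{t_i}-\phi_i^T$ does not depend on $i$. Hence $c$ is the coboundary of $\phi$.
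\end{proof}

The last lemma relies on Newman's theorem~\cite{New,Dre}. We need only the following case: for all $d$ and $n$ there is $\varepsilon>0$ such that a homeomorphism $g$ of $S^d$ with $g^n=\mathrm{id}$, all of whose orbits have diameter less than $\varepsilon$, is the identity.

\begin{lemma}\label{lem:lattice}
An isomorphism between the face posets of $\cT(P)$ and $\cT(P')$ that sends $P$ to $P'$ induces a linear isomorphism $\Lambda(P)\to\Lambda(P')$.
\end{lemma}

\begin{proof}
Identify the two posets, and let $G$ be their automorphism group. The lattices become subgroups $\Lambda$ and $\Lambda'$ of $G$, each simply transitive on the tiles. We must show that $\Lambda=\Lambda'$. An automorphism fixing all faces of a tile fixes all faces of the adjacent tiles, and so is trivial. Hence the stabilizer of $P$ is finite, and $\Lambda_0=\Lambda\cap\Lambda'$ has finite index in $G$.

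Given $\lambda'\in\Lambda'$, choose $\lambda\in\Lambda$ so that $g=\lambda^{-1}\lambda'$ fixes $P$. Then $g$ has finite order and commutes with $\Lambda_0$. Realize $g$ as a simplicial homeomorphism of the barycentric subdivision of $\cT(P)$. It commutes with a lattice of translations, so its orbits have uniformly bounded diameter. Conjugate $g$ by a homothety with small ratio, and extend it to $S^d=\RR^d\cup\{\infty\}$. Newman's theorem gives $g=\mathrm{id}$. So $\Lambda'\subseteq\Lambda$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is clear, and (3)$\Rightarrow$(1) is Theorem~\ref{thm:dgm}.

Assume (2), and let $P'$ be as in Definition~\ref{def:cv}. After a translation, the isomorphism sends $P$ to $P'$. By Lemma~\ref{lem:lattice}, a linear isomorphism of lattices then carries the dual cells of $\cT(P)$ to those of $\cT(P')$. So $Ven(P)$ and $Ven(P')$ are isomorphic, and (3) follows from Theorem~\ref{thm:vanish}.
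\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

By Theorem~\ref{thm:main}, a counterexample to the Voronoi conjecture must have a tiling of a combinatorial type that occurs for no Euclidean lattice. In particular, it cannot be obtained by deforming a Voronoi parallelohedron while keeping the combinatorics of its tiling. What remains of the conjecture is exactly the following question.

\begin{problem}
Is $H^1(Ven(P),\RR)$ trivial for every parallelohedron $P$ of dimension $d\ge4$?
\end{problem}

Our argument does not answer it, since the inductions in Sections~\ref{sec:cell} and~\ref{sec:global} both use the Euclidean metric for which the dual cells are Delaunay cells.

Two narrower questions also remain. The first is the other half of the problem posed in~\cite{DGM}. It concerns the sufficient condition of~\cite{GGM}, which is formally stronger than the vanishing of $H^1(Ven(P),\RR)$.

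\begin{problem}
\begin{enumerate}
\item Does every Voronoi parallelohedron satisfy the homological condition of~\cite{GGM}?
\item Does Theorem~\ref{thm:main} remain true if condition {\rm(2)} only asks that the polytope $P$, rather than its tiling, have the combinatorial type of a Voronoi parallelohedron?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{BE} U.~Bauer, H.~Edelsbrunner, The Morse theory of \v Cech and Delaunay complexes, {\it Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.

\bibitem{BL} T.~Brylawski, D.~Lucas, Uniquely representable combinatorial geometries, in: {\it Teorie Combinatorie (Rome, 1973)}, Accad. Naz. Lincei, 1976, 83--104.

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices, {\it Proc. Roy. Soc. London Ser. A} 436 (1992), 55--68.

\bibitem{Del} B.~Delaunay, Sur la partition r\'eguli\`ere de l'espace \`a 4 dimensions, {\it Izv. Akad. Nauk SSSR} (1929), 79--110, 147--164.

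\bibitem{Dre} A.~Dress, Newman's theorems on transformation groups, {\it Topology} 8 (1969), 203--207.

\bibitem{DGM} M.~Dutour Sikiri\'c, A.~Garber, A.~Magazinov, On the Voronoi conjecture for combinatorially Voronoi parallelohedra in dimension five, {\it SIAM J. Discrete Math.} 34 (2020), 2481--2501; arXiv:1812.02964.

\bibitem{DGSW} M.~Dutour Sikiri\'c, A.~Garber, A.~Sch\"urmann, C.~Waldmann, The complete classification of five-dimensional Dirichlet--Voronoi polyhedra of translational lattices, {\it Acta Cryst. A} 72 (2016), 673--683.

\bibitem{Erd} R.~Erdahl, Zonotopes, dicings, and Voronoi's conjecture on parallelohedra, {\it European J. Combin.} 20 (1999), 527--549.

\bibitem{Gar4} A.~Garber, On $\pi$-surfaces of four-dimensional parallelohedra, {\it Ann. Comb.} 21 (2017), 551--572.

\bibitem{GarD} A.~Garber, On combinatorics of Voronoi polytopes for perturbations of the dual root lattices, {\it Exp. Math.}, doi:10.1080/10586458.2021.1994488; arXiv:2104.07895.

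\bibitem{Gar5} A.~Garber, Voronoi conjecture for five-dimensional parallelohedra, {\it Invent. Math.} 240 (2025), 587--631.

\bibitem{GGM} A.~Garber, A.~Gavrilyuk, A.~Magazinov, The Voronoi conjecture for parallelohedra with simply connected $\delta$-surfaces, {\it Discrete Comput. Geom.} 53 (2015), 245--260.

\bibitem{McM} P.~McMullen, Convex bodies which tile space by translation, {\it Mathematika} 27 (1980), 113--121.

\bibitem{Min} H.~Minkowski, Allgemeine Lehrs\"atze \"uber die convexen Polyeder, {\it Nachr. Ges. Wiss. G\"ottingen} (1897), 198--219.

\bibitem{New} M.~H.~A.~Newman, A theorem on periodic transformations of spaces, {\it Quart. J. Math.} 2 (1931), 1--8.

\bibitem{Ord} A.~Ordine, {\it Proof of the Voronoi conjecture on parallelotopes in a new special case}, Ph.D. thesis, Queen's University, 2005; see also arXiv:1702.00510.

\bibitem{Val} F.~Vallentin, A note on space tiling zonotopes, arXiv:math/0402053.

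\bibitem{Ven} B.~A.~Venkov, On a class of Euclidean polytopes, {\it Vestnik Leningrad. Univ.} 9 (1954), 11--31.

\bibitem{Vor} G.~Voronoi, Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire, {\it J. Reine Angew. Math.} 134 (1908), 198--287; 136 (1909), 67--181.

\bibitem{Zhi} O.~K.~Zhitomirskii, Versch\"arfung eines Satzes von Woronoi, {\it Zh. Leningr. Fiz.-Mat. Obshch.} 2 (1929), 131--151.

\end{thebibliography}

\end{document}
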